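\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Cu}{C^*_u}

\begin{document}

\title[Kuiper's theorem for Roe algebras and Hilbert scales]{On Kuiper's theorem for uniform Roe algebras and scales of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the group of invertible elements of the uniform Roe algebra of a countable metric space is contractible if and only if the $K$-theory of this algebra vanishes. This gives the criterion asked for by Manuilov and Troitsky, and it is satisfied by certain finitely presented groups. We also determine which scales of Hilbert spaces generated by one operator with compact resolvent satisfy Kuiper's theorem. The Sobolev scales of closed manifolds are among them.
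\end{abstract}

\maketitle

\section*{Introduction}

In \cite{mt20} Manuilov and Troitsky asked for which discrete metric spaces the invertible elements of the uniform Roe algebra form a contractible group. They call such spaces \emph{Kuiper spaces}, because for an infinite space of finite diameter this property is Kuiper's theorem \cite{kui65}. They found several conditions which imply or exclude it, and left open the problem of finding a criterion. Here we prove a criterion which is valid for all countable metric spaces. We then answer the analogous question for scales of Hilbert spaces.

Let $X$ be a non-empty countable metric space. Its balls are allowed to be infinite. An operator on $\ell^2(X)$ has finite propagation if its matrix entries $T_{xy}$ vanish whenever $d(x,y)$ exceeds some constant. The uniform Roe algebra $\Cu(X)$ is the norm closure of the set of bounded operators of finite propagation. We denote by $GL(A)$ the group of invertible elements of a unital Banach algebra $A$, with the norm topology.

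\begin{maintheorem}\label{main1}
For a countable metric space $X$ the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $GL(\Cu(X))$ is contractible;
\item $GL(\Cu(X))$ is connected and simply connected;
\item $K_0(\Cu(X))=K_1(\Cu(X))=0$.
\end{enumerate}
\end{maintheorem}

Coarsely equivalent spaces of bounded geometry have Morita equivalent uniform Roe algebras \cite{bnw07}. Hence being a Kuiper space is a coarse invariant of such spaces, and in particular a quasi-isometry invariant of finitely generated groups.

Theorem \ref{main1} follows from a dichotomy. Write $B_R(F)$ for the set of points at distance at most $R$ from some point of $F$. We call $X$ \emph{non-amenable} if there is $R>0$ such that $|B_R(F)|\geq 2|F|$ for every finite set $F\subset X$, and \emph{amenable} otherwise. By the \emph{scalar loop} we mean the loop $z\mapsto z\cdot 1$, $z\in S^1\subset\mC$.

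\begin{maintheorem}\label{main2}
If $X$ is amenable, then the scalar loop has infinite order in $\pi_1(GL(\Cu(X)))$. If $X$ is non-amenable, then for every $j\geq 0$ stabilization induces an isomorphism
\[
\pi_j\bigl(GL(\Cu(X))\bigr)\cong
\begin{cases} K_1(\Cu(X)) & \text{if $j$ is even},\\ K_0(\Cu(X)) & \text{if $j$ is odd}.\end{cases}
\]
\end{maintheorem}

The main sufficient condition in \cite{mt20} is that $X$ has a partition into infinite sets of uniformly bounded diameter. A space with finite balls never satisfies it, and we know of no earlier example of a Kuiper space with finite balls. Theorem \ref{main1} produces such examples among countable groups, which we always endow with a proper left-invariant metric.

\begin{maintheorem}\label{main3}
Let $\Gamma$ be a countable group and $\Lambda$ a normal subgroup with $\Gamma/\Lambda\cong\mZ^d$, $d\geq 0$. Assume that every finitely generated subgroup $\Lambda_0\subset\Lambda$ commutes elementwise with a non-amenable subgroup $\Delta\subset\Lambda$ such that $\Delta\cap\Lambda_0=\{1\}$. Then $\Gamma$ is a Kuiper space. In particular, there are finitely presented groups which are Kuiper spaces.
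\end{maintheorem}

We turn to scales of Hilbert spaces, which serve as linear models in polyfold theory, see \cite{hwz21,fra09}. Given an unbounded sequence $1\leq\lambda_1\leq\lambda_2\leq\dots$, put
\[
H_k:=\Bigl\{x\in\ell^2(\mN)\ \Big|\ \sum_n\lambda_n^{2k}|x_n|^2<\infty\Bigr\},\qquad k=0,1,2,\dots
\]
By the spectral theorem, any pair of infinite dimensional Hilbert spaces with a compact and dense inclusion is isomorphic to such a pair $H_1\subset H_0$. For $1\leq r\leq\infty$, let $G_r$ be the group of operators on $H_0$ which restrict to an automorphism of $H_k$ for every integer $0\leq k\leq r$. We give it the topology defined by the operator norms on these spaces.

\begin{maintheorem}\label{main4}
For each $1\leq r\leq\infty$ the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $G_r$ is weakly contractible;
\item the scalar loop is null-homotopic in $G_r$;
\item $\sup_n\lambda_{2n}/\lambda_n<\infty$.
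\end{enumerate}
If they hold and $r$ is finite, then $G_r$ is contractible.
\end{maintheorem}

By Weyl's law, the scale of Sobolev spaces of sections of a vector bundle over a closed manifold of dimension $d\geq 1$ has $\lambda_n$ comparable to $n^{1/d}$, so it satisfies (iii). The implication from (iii) to (i) holds for real scalars as well, see Appendix \ref{app:variants}.

Let us describe the method. Kuiper's proof first deforms a compact family of invertible operators until it is the identity on a large subspace, and then applies an Eilenberg swindle. For the first step he picks basis vectors one after the other, very sparsely. This is also done in \cite{man18} for the algebra of matrix-finite operators. In our setting a sparse subspace is of no use, because it need not be equivalent to the whole space within the algebra. We have to pick one basis vector near every point of $X$. We do this for all points at once, by means of the theorem with which Marcus, Spielman and Srivastava solved the Kadison--Singer problem \cite{mss15}. Their theorem has been used before to select one vector from each block of a partition, see \cite{bl19}.

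The remaining steps adapt known arguments. The passage from such a deformation to $K$-theory is familiar from properly infinite $C^*$-algebras \cite{cun81,ch87,brr08}. The relation between amenability and the class of the unit is known for spaces of bounded geometry, see \cite{allw18}, and \cite{bw92} for its homological version. Commuting non-amenable factors are used to prove vanishing results in homology in \cite{st14,dn17}. The case $r=\infty$ of Theorem \ref{main4} requires an approximation argument of the kind used for Fr\'echet algebras in \cite{dav71}.

We end with some examples. Non-amenability alone is not enough: for the free group $F_2$, the exact sequence of \cite{pv82} shows that $K_1(\Cu(F_2))\neq 0$. On the other hand, if $G$ is a countable non-amenable group, then Theorem \ref{main3} applies to the wreath product $G\wr\mZ$, with $\Lambda=\bigoplus_{\mZ}G$. Together with Theorem \ref{main2}, this shows that $G\wr\mZ$ is a Kuiper space precisely when $G$ is non-amenable.

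For a finitely presented example, let Thompson's group $V$ act on $[0,1)$ by right continuous piecewise linear bijections. This group is finitely presented and non-amenable, see \cite{cfp96}. Let $\Gamma$ be the stabilizer of $0$. The binary logarithm of the slope at $0$ maps $\Gamma$ onto $\mZ$. The kernel $\Lambda$ is the increasing union of the groups $V_n\cong V$, $n\geq 1$, which fix $[0,2^{-n})$ pointwise. The group $V_n$ commutes with the copy of $V$ supported in $[2^{-n-1},2^{-n})$ and meets it trivially, so Theorem \ref{main3} applies. An element of $\Gamma$ which equals $x\mapsto x/2$ on $[0,1/2)$ conjugates $V_n$ onto $V_{n+1}$ for every $n$. Thus $\Gamma$ is an ascending HNN extension of $V$, and is finitely presented.

\section{Setup}\label{sec:setup}

We treat Roe algebras and scales within one class of Banach algebras. Scalars are complex, and $[N]:=\{1,\dots,N\}$.

Let $X$ be a non-empty countable set and let $\{\delta_x\}$ be the standard basis of $\ell^2(X)$. Let $W$ be a finite set of functions $w:X\to(0,\infty)$ which contains the constant function $1$. For a bounded operator $T$ on $\ell^2(X)$ and $w\in W$, denote by $T^w$ the matrix with entries $w(x)T_{xy}w(y)^{-1}$. The operators $T$ for which all these matrices are bounded on $\ell^2(X)$ form a Banach algebra $\cB_W$, with norm
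\[
\|T\|_W:=\max_{w\in W}\|T^w\|.
\]
Adjoints are always taken in $\ell^2(X)$. The algebra $\cB_W$ need not be closed under them.

\begin{definition}
An \emph{admissible algebra} is a closed subalgebra $A\subset\cB_W$ which contains the orthogonal projection onto $\ell^2(Y)$ for every $Y\subset X$. An injective map $s:X\to X$ is an \emph{$A$-map} if the isometry $V_s:\delta_x\mapsto\delta_{s(x)}$ and its adjoint belong to $A$. The algebra $A$ is \emph{paradoxical} if there are two $A$-maps whose images form a partition of $X$.
\end{definition}

The algebra $\Cu(X)$ is admissible, with $W=\{1\}$, and every injection $s$ with $\sup_x d(x,s(x))<\infty$ is a $\Cu(X)$-map. Compositions of $A$-maps are $A$-maps. Hence, if $A$ is paradoxical, then for every $n\geq 1$ there are $n$ such maps whose images form a partition of $X$.

For a unital Banach algebra $A$ and $j\geq 0$ we put
\[
k_j(A):=\varinjlim_n\ \pi_j(GL_n(A),1),
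\]
where the connecting maps are induced by $g\mapsto g\oplus 1$. These are abelian groups, in which the class of a pointwise product is the sum of the classes. By Bott periodicity, $k_j(A)$ is naturally isomorphic to $K_1(A)$ for even $j$ and to $K_0(A)$ for odd $j$. The class of the scalar loop in $k_1(A)$ corresponds to $[1]\in K_0(A)$. See \cite[Sections 8 and 9]{bla98}. Since $GL(A)$ is open in a Banach space, it is contractible as soon as it is weakly contractible \cite{pal66}.

We need two standard facts about these groups.

\begin{lemma}\label{lem:similar}
Let $u\in M_{n\times m}(A)$ and $v\in M_{m\times n}(A)$ satisfy $vu=1_m$, and let $g:S^j\to GL_m(A)$ be a based map. Then $g$ and $1_n+u(g-1_m)v$ have the same class in $k_j(A)$.
\end{lemma}

\begin{proof}
The matrix
\[
J:=\begin{pmatrix}0&v\\u&1_n-uv\end{pmatrix}
\]
satisfies $J^2=1$ and conjugates $g\oplus 1_n$ to $1_m\oplus(1_n+u(g-1_m)v)$. A permutation matrix then exchanges the two blocks. Conjugation by a fixed invertible matrix $Q$ does not change the class in $k_j(A)$, because $Q\oplus Q^{-1}$ lies in the component of the identity.
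\end{proof}

Now let $A$ be admissible, let $s_1,s_2$ be $A$-maps with disjoint images, and write $V_i:=V_{s_i}$. The sets $s_2^ks_1(X)$, $k\geq 0$, are pairwise disjoint. Therefore the strongly convergent sum
\begin{equation}\label{eq:sigma}
\Sigma(T):=\sum_{k\geq 0}V_2^kV_1\,T\,V_1^*V_2^{*k}
\end{equation}
defines an isometric $*$-homomorphism of $B(\ell^2(X))$ into itself.

\begin{lemma}\label{lem:swindle}
Let $B\subset A$ be a closed subalgebra containing $1$, and assume that $\Sigma$ restricts to a bounded map $B\to A$. Then the inclusion induces the zero map $k_j(B)\to k_j(A)$ for all $j$.
\end{lemma}

\begin{proof}
Given a based map $g:S^j\to GL_n(B)$, put $h:=1+\Sigma(g-1)$, where $\Sigma$ is applied to each entry. Then $h$ is a based map into $GL_n(A)$. Since $V_1^*V_2=0$, we have
\[
h=\bigl(1+V_1(g-1)V_1^*\bigr)\bigl(1+V_2(h-1)V_2^*\bigr).
\]
By Lemma \ref{lem:similar} we get $[h]=[g]+[h]$ in $k_j(A)$, so $[g]=0$.
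\end{proof}

\section{Deformation into a corner}\label{sec:corner}

For a function $f:X\to[N]$, let $P_f$ be the orthogonal projection of $\ell^2(X\times[N])$ onto the closed span of the vectors $\delta_{(x,f(x))}$. The following result is the analytic input of this paper. What matters is that the bound does not depend on $X$. The proof is given in Appendix \ref{app:selection}.

\begin{theorem}[Selection of coordinates]\label{thm:selection}
Let $X$ be countable and let $T_1,\dots,T_m$ be operators of norm at most one on $\ell^2(X\times[N])$. Then there are functions $f,f':X\to[N]$ such that
\[
\|P_{f'}T_iP_f\|\leq 3\sqrt{m/N}\qquad\text{for } i=1,\dots,m.
\]
\end{theorem}

It allows us to carry out the first step of Kuiper's argument with a subspace which is equivalent to the whole space.

\begin{proposition}\label{prop:corner}
Let $A$ be a paradoxical admissible algebra, $K$ a compact space and $g:K\to GL(A)$ a continuous map. Then there is an $A$-map $s$ with the following property. Setting $p:=V_sV_s^*$ and $q:=1-p$, the map $g$ is homotopic in $GL(A)$ to a map $h$ such that $h=p+qhq$.
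\end{proposition}

\begin{proof}
\emph{Step 1.} We first make one block of $g$ vanish. Let $C$ be an upper bound for $\|g\|_W$ and $\|g^{-1}\|_W$ on $K$. Choose a finite set $F\subset g(K)$ such that each element of $g(K)$ is within distance $1/(4C)$ of $F$. Put $m:=|F||W|$ and choose $N$ with
\[
3C\sqrt{m/N}\leq\frac{1}{4C}.
\]
Let $t_1,\dots,t_N,t_1',\dots,t_N'$ be $A$-maps with pairwise disjoint images. Define isometries $U,U':\ell^2(X\times[N])\to\ell^2(X)$ by
\[
U\delta_{(x,a)}:=\delta_{t_a(x)},\qquad U'\delta_{(x,a)}:=\delta_{t'_a(x)}.
\]
Apply Theorem \ref{thm:selection} to the $m$ operators $C^{-1}U'^*T^wU$, where $T\in F$ and $w\in W$. With the resulting functions $f$ and $f'$, put
\[
s(x):=t_{f(x)}(x),\qquad s'(x):=t'_{f'(x)}(x).
\]
These maps are injective and have disjoint images. They are $A$-maps, because $V_s=\sum_aV_{t_a}Q_a$, where $Q_a$ is the projection onto $\ell^2(f^{-1}(a))$, and similarly for $s'$. The projections
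\[
p:=V_sV_s^*=UP_fU^*,\qquad p':=V_{s'}V_{s'}^*=U'P_{f'}U'^*
\]
are diagonal. Hence they have norm one in $A$, and $(p'Tp)^w=p'T^wp$. It follows that $\|p'Tp\|_W\leq 1/(4C)$ for $T\in F$, and thus $\|p'gp\|_W\leq 1/(2C)$ on $K$. As $\|g^{-1}\|_W\leq C$, the homotopy $g-\tau\,p'gp$, $\tau\in[0,1]$, stays in $GL(A)$. Replacing $g$ by the end of this homotopy, we may assume that
\[
p'gp=0.
\]

\emph{Step 2.} If $c:K\to A$ is continuous and $c^2=0$, then $1+\tau c$ is invertible for all $\tau$. So multiplication by $1+c$, on either side, does not change the homotopy class of a map into $GL(A)$. Put
\[
v:=V_{s'}V_s^*,\qquad a:=gp,\qquad b:=pg^{-1}(1-p').
\]
Both $v$ and $v^*$ belong to $A$, and
\[
v=p'vp,\qquad v^*v=p,\qquad p'p=0,\qquad p'a=0,\qquad ba=p,\qquad bv=0.
\]
These identities show that $vb$, $(p-a)v^*$ and $v$ have square zero, and that
\[
(1+vb)\,a=a+v,\qquad \bigl(1+(p-a)v^*\bigr)(a+v)=p+v,\qquad (1-v)(p+v)=p.
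\]
Therefore $g$ is homotopic to
\[
g_1:=(1-v)\bigl(1+(p-a)v^*\bigr)(1+vb)\,g,
\]
which satisfies $g_1p=p$. Finally, $pg_1q$ has square zero, and
\[
h:=g_1(1-pg_1q)=g_1-pg_1q=p+qg_1q
\]
has the required form.
\end{proof}

\section{Stability for paradoxical algebras}\label{sec:stability}

\begin{theorem}\label{thm:stability}
Let $A$ be a paradoxical admissible algebra. Then the natural map $\pi_j(GL(A),1)\to k_j(A)$ is an isomorphism for every $j\geq 0$.
\end{theorem}

\begin{proof}
For a given $n$, let $t_1,\dots,t_n$ be $A$-maps whose images form a partition of $X$.

The row $u:=(V_{t_1},\dots,V_{t_n})$ satisfies $u^*u=1_n$. By Lemma \ref{lem:similar}, a based map $g:S^j\to GL_n(A)$ has the same class as the map $1+u(g-1_n)u^*$, which takes values in $GL(A)$. This proves surjectivity.

For injectivity, let $g:S^j\to GL(A)$ be a based map such that $g\oplus 1_{n-1}$ is homotopic to the constant map $1_n$. Let $s$, $p$, $q$ and $h$ be given by Proposition \ref{prop:corner}. Consider now the row $u=(u_1,\dots,u_n)$ with
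\[
u_1:=q+V_sV_{t_1}V_s^*,\qquad u_i:=V_sV_{t_i}\quad\text{for } 2\leq i\leq n.
\]
The entries of $u$ and $u^*$ belong to $A$. From $qV_s=0$ we obtain $u^*u=1_n$ and $uu^*=1$, so $T\mapsto uTu^*$ is an isomorphism of Banach algebras $M_n(A)\to A$. Since $h-1=q(h-1)q$ and $u_1q=q$, it maps $h\oplus 1_{n-1}$ to
\[
1+u_1(h-1)u_1^*=h.
\]
The map $h\oplus 1_{n-1}$ is freely homotopic to $1_n$. Hence $h$, and therefore $g$, is freely homotopic to $1$ in $GL(A)$. If $g_\tau$ is such a homotopy and $*$ is the base point of $S^j$, then $g_\tau\,g_\tau(*)^{-1}$ is a based one.
\end{proof}

\section{The criterion for Kuiper spaces}

In this section $X$ is a countable metric space. The next lemma is well known when $X$ has bounded geometry. We give a proof which allows infinite balls.

\begin{lemma}\label{lem:paradox}
The following conditions are equivalent:
\begin{enumerate}[(a)]
\item the class $[1]$ has finite order in $K_0(\Cu(X))$;
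\item $X$ is non-amenable;
\item there are injections $s_1,s_2:X\to X$ with $\sup_xd(x,s_i(x))<\infty$ whose images form a partition of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (c) holds, then $[1]=2[1]$, so $[1]=0$ and (a) holds.

Assume that $k[1]=0$ with $k\geq 1$. Then the idempotents $1_{n+k}$ and $1_n$ are equivalent for some $n\geq 1$. By iteration, $1_l$ and $1_n$ are equivalent for some $l\geq 2n$. In particular, some $u\in M_{n\times l}(\Cu(X))$ has a left inverse. Every operator close enough to $u$ is injective, so there is an injective operator $\ell^2(X)^l\to\ell^2(X)^n$ whose entries have propagation at most $R$, for some $R>0$. It maps $\ell^2(F)^l$ into $\ell^2(B_R(F))^n$. Comparing dimensions gives (b).

Assume (b). Applying the inequality twice, we get $|B_{2R}(F)|\geq 4|F|$ for all finite $F$. This is obvious when $B_R(F)$ is infinite. We use Hall's theorem in the form of \cite{hal48}: a family of finite sets has distinct representatives if any $k$ of its members together contain at least $k$ elements. Let $X'$ be the set of points $x$ for which $B_{2R}(x)$ is finite. Hall's theorem gives an injection $X'\times[4]\to X$ which sends $(x,a)$ into $B_{2R}(x)$. An injection $(X\setminus X')\times[4]\to X$ with the same property is obtained by enumerating the domain and choosing the values successively, since these balls are infinite. Together they form a map $\varphi:X\times[4]\to X$ whose fibers have at most two elements.

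The sets $\varphi(\{x\}\times[4])$ are finite, and any $k$ of them together contain at least $2k$ elements. A second application of Hall's theorem gives an injection $\psi:X\times[2]\to X$ with $d(x,\psi(x,a))\leq 2R$. The Cantor--Bernstein construction, applied to $\psi$ and to $x\mapsto(x,1)$, gives a bijection $X\times[2]\to X$ which sends each $(x,a)$ either to $\psi(x,a)$ or to $x$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $X$ is amenable, then $[1]$ has infinite order by Lemma \ref{lem:paradox}. So the scalar loop has infinite order in $k_1(\Cu(X))$, and a fortiori in $\pi_1(GL(\Cu(X)))$. If $X$ is non-amenable, the same lemma shows that $\Cu(X)$ is paradoxical. The claim then follows from Theorem \ref{thm:stability} and Bott periodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Each of the three conditions forces $X$ to be non-amenable. For (i) and (ii) this follows from Theorem \ref{main2}, and for (iii) from Lemma \ref{lem:paradox}. For non-amenable $X$, Theorem \ref{main2} shows that (ii) and (iii) are both equivalent to the weak contractibility of $GL(\Cu(X))$, and hence to (i).
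\end{proof}

\begin{remark}
Suppose that $X$ has a partition into infinite sets of diameter at most $R$. Choose injections $s_1,s_2$ with disjoint images which map each of these sets into itself. Then the map \eqref{eq:sigma} increases propagation by at most $2R$, so Lemma \ref{lem:swindle} gives $K_*(\Cu(X))=0$. In this way Theorem \ref{main1} recovers the sufficient condition of \cite{mt20}.
\end{remark}

\section{Groups which are Kuiper spaces}

Let $\Gamma$ be a countable group and let $\rho$ be its right regular representation. For a subgroup $\Lambda$, let $A(\Lambda)$ be the closed span of the operators $h\rho_\lambda$, where $h\in\ell^\infty(\Gamma)$ and $\lambda\in\Lambda$. Then $A(\Gamma)=\Cu(\Gamma)$ is the reduced crossed product $\ell^\infty(\Gamma)\rtimes_r\Gamma$, see \cite[Proposition 5.1.3]{bo08}, and $A(\Lambda)$ is its subalgebra $\ell^\infty(\Gamma)\rtimes_r\Lambda$.

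\begin{lemma}\label{lem:commuting}
Let $\Lambda_0$ and $\Delta$ be elementwise commuting subgroups of $\Lambda$ with trivial intersection. If $\Delta$ is non-amenable, then the inclusion $A(\Lambda_0)\subset A(\Lambda)$ induces the zero map in $K$-theory.
\end{lemma}

\begin{proof}
By F\o lner's criterion, $\Delta$ is non-amenable as a metric space. Lemma \ref{lem:paradox} gives injections $\sigma_1,\sigma_2:\Delta\to\Delta$ with disjoint images and a finite set $E\subset\Delta$ such that $\sigma_i(y)\in yE$ for all $y$. Choose a set $Z$ of representatives for the left cosets of $\Delta\Lambda_0$ in $\Gamma$. Each element of $\Gamma$ is uniquely of the form $zy\lambda$ with $z\in Z$, $y\in\Delta$ and $\lambda\in\Lambda_0$. Put
\[
s_i(zy\lambda):=z\,\sigma_i(y)\,\lambda.
\]
These are injections with disjoint images. Since $E$ commutes with $\Lambda_0$, we have $s_i(x)\in xE$ for all $x\in\Gamma$. So $s_1$ and $s_2$ are $A(\Lambda)$-maps.

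For $\lambda\in\Lambda_0$, the unitary $\rho_\lambda$ commutes with $V_{s_i}$ and $V_{s_i}^*$. Hence the map \eqref{eq:sigma} satisfies $\Sigma(h\rho_\lambda)=\Sigma(h)\rho_\lambda$ for $h\in\ell^\infty(\Gamma)$, and $\Sigma(h)$ belongs to $\ell^\infty(\Gamma)$. Being isometric, $\Sigma$ maps $A(\Lambda_0)$ into itself, and Lemma \ref{lem:swindle} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The algebra $A(\Lambda)$ is the inductive limit of the algebras $A(\Lambda_0)$, with $\Lambda_0\subset\Lambda$ finitely generated. By Lemma \ref{lem:commuting} and the continuity of $K$-theory, $K_*(A(\Lambda))=0$. Choose normal subgroups $\Lambda=\Gamma_0\subset\dots\subset\Gamma_d=\Gamma$ with $\Gamma_{i+1}/\Gamma_i\cong\mZ$. Each of these extensions splits, so $A(\Gamma_{i+1})\cong A(\Gamma_i)\rtimes\mZ$. By the Pimsner--Voiculescu exact sequence \cite{pv80}, a crossed product by $\mZ$ of a $C^*$-algebra with vanishing $K$-theory has vanishing $K$-theory. Thus $K_*(\Cu(\Gamma))=0$, and Theorem \ref{main1} applies. A finitely presented example was given in the Introduction.
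\end{proof}

\section{Kuiper's theorem for scales of Hilbert spaces}\label{sec:scales}

We now prove Theorem \ref{main4}. Take $X=\mN$. For finite $r$, let $\cB_r$ be the Banach algebra of operators which are bounded on each of $H_0,\dots,H_r$. It equals $\cB_W$ for $W=\{1,\lambda,\dots,\lambda^r\}$, where $\lambda(n):=\lambda_n$. Put $\cB_\infty:=\bigcap_r\cB_r$. Then $G_r$ is the group of invertible elements of $\cB_r$, for all $1\leq r\leq\infty$. For finite $r$ we also consider the closure $A_r$ of $\cB_\infty$ in $\cB_r$. Both $\cB_r$ and $A_r$ are admissible.

\begin{lemma}\label{lem:finitelevel}
If $\sup_n\lambda_{2n}/\lambda_n<\infty$, then $GL(\cB_r)$ and $GL(A_r)$ are contractible for every finite $r$.
\end{lemma}

\begin{proof}
If $s$ is an injection such that $\lambda_{s(n)}/\lambda_n$ is bounded above and bounded away from zero, then $V_s$ and $V_s^*$ belong to $\cB_\infty$. This applies to $n\mapsto 2n-1$ and $n\mapsto 2n$, so both algebras are paradoxical. By Theorem \ref{thm:stability}, it remains to show that their groups $k_j$ vanish.

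Choose $L>1$ with $\lambda_{4n}\leq L\lambda_n$ for all $n$, and put $\ell(n):=\lfloor\log_L\lambda_n\rfloor$. Replacing the weight $\lambda$ by $w:=L^{\ell}$ changes all norms into equivalent ones. Let $m_i$ be the number of $n$ with $\ell(n)=i$, and let $N_i:=m_0+\dots+m_i$. Since $\ell$ is non-decreasing and $\ell(4n)\leq\ell(n)+1$, we have $N_{i+1}\geq 4N_i$. Hence
\[
m_{i+1}\geq 3N_i\geq 2m_i.
\]
So there are injections $s_1,s_2:\mN\to\mN$ with disjoint images and $\ell\circ s_1=\ell\circ s_2=\ell+1$. The corresponding isometries and their adjoints belong to $\cB_\infty$.

We have $w\circ s_2^ks_1=L^{k+1}w$. The constant factor cancels under conjugation, so the map \eqref{eq:sigma} satisfies $\Sigma(T)^{w^i}=\Sigma(T^{w^i})$ for $T\in\cB_r$ and $0\leq i\leq r$. Therefore $\Sigma$ maps each $\cB_r$ isometrically into itself. It then preserves $\cB_\infty$ and $A_r$ as well. Lemma \ref{lem:swindle}, with $B=A$, gives $k_j(\cB_r)=k_j(A_r)=0$.
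\end{proof}

The algebra $\cB_\infty$ is not a Banach algebra, and we reach it by a limiting process.

\begin{lemma}\label{lem:limit}
If $GL(A_r)$ is contractible for every finite $r$, then $G_\infty$ is weakly contractible.
\end{lemma}

\begin{proof}
Let $D$ be a closed ball of dimension $j+1\geq 1$ and let $g:\partial D\to G_\infty$ be continuous. Write $\|\cdot\|_r$ for the norm of $\cB_r$. These norms increase with $r$. We construct continuous extensions $g_r:D\to GL(A_r)$ of $g$ such that on $D$
\begin{equation}\label{eq:cauchy}
\|g_{r+1}-g_r\|_r+\|g_{r+1}^{-1}-g_r^{-1}\|_r\leq 2^{-r}.
\end{equation}

Choose $g_1$ arbitrarily. Given $g_r$, let $g':D\to GL(A_{r+1})$ be any extension of $g$. The map $g_rg'^{-1}:D\to GL(A_r)$ equals $1$ on $\partial D$, so it is homotopic to $1$ relative to $\partial D$. By subdividing the homotopy into small steps and taking logarithms, we can write
\[
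g_rg'^{-1}=e^{b_1}\cdots e^{b_k},
\]
where the maps $b_i:D\to A_r$ are continuous and vanish on $\partial D$. The algebra $A_{r+1}$ is dense in $A_r$, since it contains $\cB_\infty$. Using a partition of unity, we approximate each $b_i$, uniformly in $\|\cdot\|_r$, by a continuous map $b_i':D\to A_{r+1}$ which vanishes on $\partial D$. If the approximations are close enough, then
\[
g_{r+1}:=e^{b_1'}\cdots e^{b_k'}g'
\]
satisfies \eqref{eq:cauchy}. It takes values in $GL(A_{r+1})$ and extends $g$.

By \eqref{eq:cauchy}, for each $k$ the sequences $(g_r)_{r\geq k}$ and $(g_r^{-1})_{r\geq k}$ converge uniformly in $\cB_k$. Their limits do not depend on $k$ and are inverse to each other. Hence $\lim_rg_r$ is a continuous extension of $g$ with values in $G_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Lemmas \ref{lem:finitelevel} and \ref{lem:limit} show that (iii) implies (i), as well as the last assertion. Clearly (i) implies (ii).

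Assume (ii). Then the scalar loop is null-homotopic in $G_1=GL(\cB_1)$, so $[1]=0$ in $K_0(\cB_1)$. Thus $1_{n+1}$ is equivalent to $1_n$ for some $n\geq 1$, and by iteration so is $1_{2n}$. This gives an isomorphism $H_0^{2n}\to H_0^n$ which restricts to an isomorphism $H_1^{2n}\to H_1^n$. Consequently, the inclusions $H_1^{2n}\to H_0^{2n}$ and $H_1^n\to H_0^n$ differ by invertible factors on the two sides, and their singular values are comparable. The $i$-th singular values are $1/\lambda_{\lceil i/(2n)\rceil}$ and $1/\lambda_{\lceil i/n\rceil}$, respectively. Taking $i=2nm$, we find that $\lambda_{2m}/\lambda_m$ is bounded.
\end{proof}

\appendix

\section{Selection of coordinates}\label{app:selection}

Here we prove Theorem \ref{thm:selection}. We use the following result, which is \cite[Theorem 1.4]{mss15}.

\begin{theorem}[Marcus, Spielman and Srivastava]\label{thm:mss}
Let $\xi_1,\dots,\xi_k$ be independent random vectors in $\mC^d$, each taking finitely many values, and let $\epsilon>0$. Assume that $\sum_i\mE\,\xi_i\xi_i^*=I$ and that $\mE\|\xi_i\|^2\leq\epsilon$ for all $i$. Then with positive probability
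\[
\Bigl\|\sum_i\xi_i\xi_i^*\Bigr\|\leq(1+\sqrt{\epsilon})^2.
\]
\end{theorem}

The conclusion remains true if we only assume $\sum_i\mE\,\xi_i\xi_i^*\leq I$. Indeed, the difference is a finite sum of operators $\zeta\zeta^*$ with $\|\zeta\|^2\leq\epsilon$, and we can add these vectors $\zeta$ to the family as constant random vectors. Removing them afterwards does not increase the norm of the sum.

\begin{proof}[Proof of Theorem \ref{thm:selection}]
In the first two steps we assume that $X$ is finite.

\emph{Step 1: choice of $f'$.} For $x,y\in X$ and $b\in[N]$ put
\[
c(x;y,b):=\frac1m\sum_{i=1}^m\sum_{a=1}^N\bigl|\langle T_i\delta_{(x,a)},\delta_{(y,b)}\rangle\bigr|^2.
\]
All rows and columns of the matrices $T_i$ have norm at most one, so
\begin{equation}\label{eq:rows}
\sum_xc(x;y,b)\leq 1,\qquad\sum_{y,b}c(x;y,b)\leq N.
\end{equation}
Let $\beta_y\in[N]$ and $\varepsilon_{xy}\in\{-1,1\}$ be independent and uniformly distributed random variables. Define independent random vectors in $\ell^2(X)$ by
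\[
\xi_y:=\sum_x\varepsilon_{xy}\sqrt{c(x;y,\beta_y)}\ \delta_x,\qquad y\in X.
\]
By \eqref{eq:rows}, $\|\xi_y\|^2\leq 1$. Because of the random signs, the matrix $\sum_y\mE\,\xi_y\xi_y^*$ is diagonal. Its diagonal entries are the numbers $N^{-1}\sum_{y,b}c(x;y,b)\leq 1$. Theorem \ref{thm:mss} with $\epsilon=1$ gives an outcome for which $\|\sum_y\xi_y\xi_y^*\|\leq 4$. Let $f'(y)$ be the value of $\beta_y$ for this outcome. Looking at the diagonal entries, we obtain
\begin{equation}\label{eq:diag}
\sum_yc(x;y,f'(y))\leq 4\qquad\text{for all }x\in X.
\end{equation}

\emph{Step 2: choice of $f$.} The operator
\[
S:\ell^2(X\times[N])\to\ell^2(X\times[N])^m,\qquad S\zeta:=m^{-1/2}(P_{f'}T_1\zeta,\dots,P_{f'}T_m\zeta),
\]
has norm at most one, and \eqref{eq:diag} says that $\sum_a\|S\delta_{(x,a)}\|^2\leq 4$ for all $x$. Let $\alpha_x\in[N]$ be independent and uniformly distributed, and put
\[
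\eta_x:=\sqrt N\,S\delta_{(x,\alpha_x)}.
\]
Then $\sum_x\mE\,\eta_x\eta_x^*=SS^*\leq I$ and $\mE\|\eta_x\|^2\leq 4$. Theorem \ref{thm:mss} with $\epsilon=4$ gives an outcome $f(x):=\alpha_x$ for which
\[
N\,\|SP_fS^*\|=\Bigl\|\sum_x\eta_x\eta_x^*\Bigr\|\leq 9.
\]
Hence $\|P_{f'}T_iP_f\|\leq\sqrt m\,\|SP_f\|\leq 3\sqrt{m/N}$ for every $i$.

\emph{Step 3: infinite $X$.} Write $X$ as an increasing union of finite sets $X_k$. Applying the finite case to the compressions of the operators $T_i$ to $\ell^2(X_k\times[N])$, we obtain functions $f_k,f_k':X_k\to[N]$. Along a subsequence they converge pointwise to functions $f,f':X\to[N]$. If $\zeta$ and $\zeta'$ are finitely supported unit vectors, then $P_f\zeta=P_{f_k}\zeta$ and $P_{f'}\zeta'=P_{f_k'}\zeta'$ for all large $k$ in this subsequence. So $|\langle T_iP_f\zeta,P_{f'}\zeta'\rangle|\leq 3\sqrt{m/N}$, and the claim follows by density.
\end{proof}

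\section{Real scalars and other algebras}\label{app:variants}

Theorem \ref{thm:selection} applies to real operators, by complexification. The proofs of Lemmas \ref{lem:similar} and \ref{lem:swindle}, of Proposition \ref{prop:corner} and of Theorem \ref{thm:stability} use neither complex scalars nor Bott periodicity. The same is true of Lemmas \ref{lem:finitelevel} and \ref{lem:limit}. Hence, for a real scale with $\sup_n\lambda_{2n}/\lambda_n<\infty$, the groups $G_r$ are contractible for finite $r$, and $G_\infty$ is weakly contractible.

If the metric space $X$ is non-amenable, then every closed algebra $A$ with $\Cu(X)\subset A\subset B(\ell^2(X))$ is admissible and paradoxical. So the homotopy groups of $GL(A)$ are given by the $K$-theory of $A$, whether or not $A$ is self-adjoint. This applies, for instance, to the algebra of quasi-local operators on $\ell^2(X)$.

For amenable $X$, our arguments show that $GL(\Cu(X))$ is not contractible, but they do not determine its homotopy groups.

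\end{document}
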